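\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=3cm]{geometry}
\setlist{itemsep=1pt}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\PER}{\mathrm{PER}}
\newcommand{\RC}{\mathbf{RC}}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{A direct proof of the characterization\\ of realizability toposes}
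\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note concerns the characterization of realizability toposes, and of their typed and relative variants, which is the main result of Frey's thesis \cite[Theorem~4.11.5 and Corollary~4.11.7]{thesis}. We give a short, self-contained proof of the full statement. Like the original, it does not use the axiom of choice.

\subsection{Context}

A partial combinatory algebra (pca) $A$ gives rise to a topos $\RT(A)$ and a constant objects functor $\Delta:\Set\to\RT(A)$ \cite{hjp}. One can vary the construction by giving the realizers types from a set $I$ \cite{longley,ls}, and by requiring entailments to be realized in a subalgebra $A_\#$. Allowing both, one obtains an exact category $\RC(I,A,A_\#)$.

Johnstone asked for a description of realizability toposes in the manner of Giraud's theorem. Frey's answer is that a regular functor $\Delta:\Set\to\X$ into an exact category arises in this way precisely when $\X$ is locally cartesian closed and is generated by a family of monomorphisms $D_i\mono\Delta A_i$ satisfying certain conditions of indecomposability, projectivity, discreteness and closure under meets.

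\subsection{Motivation}

The proof in \cite{thesis} rests on most of the theory developed there. It identifies the gluing fibration of $\Delta$ with a fibration of presheaves, and then with a fibration of sheaves. It treats discreteness through assemblies over totally connected fibered frames, and local cartesian closure through descent. It recovers the pca from a relationally complete uniform preorder and its relational clone.

None of these constructions is needed. Our approach is to stay inside $\X$ and to call a partial function $A_i\pto A_j$ \emph{computable} if it carries $D_i$ into $D_j$. One application of projectivity, followed by one application of discreteness, shows that inclusions between subobjects of constant objects are witnessed by computable functions (Lemma~\ref{lem:realizer}). Four instances of this lemma then give application, abstraction, the projections for pairs, and the realizability ordering. In the other direction, we construct the exponentials of each slice as a single quotient.

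\subsection{Overview}

In Section~\ref{sec:part} we state Frey's conditions without fibrations. Section~\ref{sec:comp} reconstructs the typed pca, and Section~\ref{sec:lccc} constructs exponentials. The main results, Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, are in Section~\ref{sec:char}. The appendix recalls the definition of $\RC(I,A,A_\#)$ and proves the two standard facts about partial equivalence relations that we use.

\subsection{Related work}

The theorem, and the conditions occurring in it, are due to Frey. He later gave a shorter treatment of the untyped, non-relative case \cite{frey19}, which is the closest earlier work. It uses the axiom of choice, passes through discrete combinatory objects and partitioned assemblies, and relies on the theory of exact completions \cite{rr,cr}. A version for triposes, again untyped and with choice, is in \cite{frey24}. Stekelenburg \cite{stek} characterizes the categories of assemblies over a given pca.

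We have borrowed the following ideas.
\begin{itemize}
\item Extracting an application from universal quantification and implication goes back to Hofstra \cite{hofstra}. Lemma~\ref{lem:app} adapts the version in \cite[Section~4.10]{thesis}, where the combinators are also obtained by iterated abstraction.
\item Lifting universal quantification along covers, and forming exponentials as quotients, are familiar from exact completions \cite{cr,emm}. The use of a sufficiently large family of relations is a form of Aczel's fullness axiom, as in \cite[Section~3.4]{thesis} and \cite{ep}.
\item Lemma~\ref{lem:per} is the regular-logic form of results of Pitts \cite{pitts}.
\end{itemize}
Our contribution is the direct route from the hypotheses to the conclusion.

\subsection{Conventions}

Throughout, $\X$ is an exact category and $\Delta:\Set\to\X$ is a regular functor. We call it \emph{equivalent} to $\Delta':\Set\to\X'$ if $E\Delta'\cong\Delta$ for some equivalence $E:\X'\to\X$. A \emph{cover} is a regular epimorphism.

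For a function $w:N\to M$ we write $w^*$ and $\exists_w$ for pullback and image of subobjects along $\Delta w$. Since $\Delta$ is regular, these satisfy the Beck--Chevalley condition for pullbacks of sets, and $w^*U\to U$ is a cover when $w$ is surjective. We use the internal logic of $\X$ \cite[Part~D]{elephant}. It includes $\forall$ and $\imp$ if $\X$ \emph{has universal quantification}, that is, if pullback of subobjects along every morphism has a right adjoint. This holds when $\X$ is locally cartesian closed, because dependent products preserve monomorphisms.

Equations and membership statements about partial terms assert that the terms are defined. We write $s\succeq t$ if $s=t$ whenever $t$ is defined.

As in \cite[Section~1.5.4]{thesis}, postulated structure is taken to be chosen. For us this concerns finite limits, images, quotients, exponentials, the pairing maps of a typed pca, and the witnesses for (Meet) and (Cov) below. The liftings in (Proj) need only exist.

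\section{Partitioned objects}\label{sec:part}

\begin{definition}\label{def:adm}
Let $(\pi_i:D_i\mono\Delta A_i)_{i\in I}$ be a family of monomorphisms in $\X$. A \emph{partitioned object} is a subobject $P=\varphi^*D_i$ of some $\Delta M$, where $\varphi:M\to A_i$. We write $|P|=M$, and $\iota_P:P\mono\Delta|P|$ for the inclusion. The family is \emph{admissible} if the following conditions hold.
\begin{description}
\item[(Ind)] Every morphism $P\to\Delta N$ with $P$ partitioned equals $\Delta w\circ\iota_P$ for a unique function $w:|P|\to N$.
\item[(Proj)] For every cover $Y\to P$ with $P$ partitioned, there is a surjection $e:L\to|P|$ such that $e^*P\to P$ factors through $Y\to P$.
\item[(Disc)] For every surjection $e:L\to M$ and every $U\subseteq\Delta M$, each morphism $e^*U\to D_i$ factors through $e^*U\to U$.
\item[(Meet)] The subobjects $\Delta1\subseteq\Delta1$ and $D_i\times D_j\subseteq\Delta(A_i\times A_j)$ are partitioned.
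\item[(Cov)] Every object of $\X$ is covered by a partitioned object.
\end{description}
\end{definition}

Frey's conditions refer to the gluing fibration of $\Delta$, whose objects over $M$ are the morphisms $X\to\Delta M$. The reindexings of the $\pi_i$ in this fibration are the partitioned objects, and the conditions read as follows.
\begin{itemize}
\item[(a)] The $\pi_i$ are \emph{indecomposable} and \emph{projective}. That is, a morphism out of a partitioned object lifts uniquely along any cocartesian morphism, and lifts along any vertical cover after reindexing along a surjection.
\item[(b)] The $D_i\to\Delta1$ are \emph{discrete}, which by definition means (Disc).
\item[(c)] Partitioned objects are closed under fiberwise finite meets, and every object of the fibration is reached from a partitioned object by a cocartesian morphism followed by a vertical cover.\footnote{The theorem in \cite{thesis} says `vertical epimorphism'. Regular epimorphisms are meant, as in the result of \cite[Section~3.1]{thesis} on which it is based.}
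\end{itemize}

\begin{lemma}\label{lem:translate}
A family is admissible iff it satisfies \textup{(a)}, \textup{(b)} and \textup{(c)}.
\end{lemma}

\begin{proof}
Up to isomorphism, a cocartesian morphism over $v:N\to K$ goes from some $y:Y\to\Delta N$ to $\Delta v\circ y$ and is the identity on $Y$. To lift a morphism $f:P\to Y$ over $u:|P|\to K$ along it is to find $w:|P|\to N$ with $yf=\Delta w\circ\iota_P$ and $vw=u$. The case $K=1$, $y=\mathrm{id}$ is (Ind). Conversely, (Ind) provides a unique $w$ satisfying the first equation, and its uniqueness clause gives the second.

Condition (Proj) is projectivity for the identity of $P$, and the general case follows by pulling back the cover. Condition (Meet) is equivalent to closure under finite meets, since $\top$ is a reindexing of $\Delta1$ and $\varphi^*D_i\wedge\psi^*D_j=\langle\varphi,\psi\rangle^*(D_i\times D_j)$. The second half of (c) is (Cov) for objects over $1$, and follows from (Cov) and (Ind) in general.
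\end{proof}

By (Ind), a morphism $f:P\to Q$ of partitioned objects has a unique \emph{underlying function} $|f|:|P|\to|Q|$ with $\iota_Qf=\Delta|f|\circ\iota_P$. It determines $f$, and a function $w$ arises in this way iff $P\le w^*Q$.

By (Meet), finite products of partitioned objects are partitioned. So are pullbacks: as $\iota_Q$ is monic, $P\times_QP'$ is the restriction of $P\times P'$ to the subset $|P|\times_{|Q|}|P'|$.

\begin{definition}
For $\alpha:M\to\Pow A_j$, let $M_\alpha=\{(m,a)\mid a\in\alpha(m)\}$, with projections $p_\alpha:M_\alpha\to M$ and $q_\alpha:M_\alpha\to A_j$. We put
\[
P_\alpha=q_\alpha^*D_j\qquad\text{and}\qquad\sem\alpha=\exists_{p_\alpha}P_\alpha\subseteq\Delta M.
\]
\end{definition}

By Beck--Chevalley we have $w^*\sem\alpha=\sem{\alpha w}$. If $\alpha(m)=\{\psi(m)\}$ for all $m$, then $\sem\alpha=\psi^*D_j$.

\begin{lemma}\label{lem:all}
For an admissible family, every $U\subseteq\Delta M$ is of the form $\sem\alpha$.
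\end{lemma}

\begin{proof}
Cover $U$ by $\psi^*D_j$, where $\psi:N\to A_j$. By (Ind), $U=\exists_w\psi^*D_j$ for some $w:N\to M$. Put $\alpha(m)=\{\psi(n)\mid w(n)=m\}$. Then $\langle w,\psi\rangle:N\to M_\alpha$ is surjective, so $\psi^*D_j$ covers $P_\alpha$, and the two have the same image in $\Delta M$.
\end{proof}

\section{Computable functions}\label{sec:comp}

In this section we fix an admissible family. For a finite list $\ii=(i_1,\dots,i_n)$ in $I$, put $A_\ii=A_{i_1}\times\dots\times A_{i_n}$ and $D_\ii=D_{i_1}\times\dots\times D_{i_n}\subseteq\Delta A_\ii$. This is a partitioned object.

\begin{definition}
A partial function $g:A_\ii\pto A_j$, with domain of definition $d:S\hookrightarrow A_\ii$, is \emph{computable} if $d^*D_\ii\le g^*D_j$ in $\Sub(\Delta S)$. We write $A_{\#,j}$ for the set of \emph{computable elements} of $A_j$, meaning the total computable functions of no arguments.
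\end{definition}

Thus $a\in A_{\#,j}$ iff the point $\Delta a:1\to\Delta A_j$ factors through $D_j$. Projections are computable. So is a composite $g\circ\langle f_1,\dots,f_n\rangle$ of computable functions, as one sees by reindexing the defining inequalities to its domain.

\begin{lemma}\label{lem:realizer}
Let $\varphi:M\to A_\ii$ and $\alpha:M\to\Pow A_j$. Then $\varphi^*D_\ii\le\sem\alpha$ iff there is a computable $g:A_\ii\pto A_j$ such that
\[
g(\varphi(m))\in\alpha(m)\qquad\text{for all }m\in M.
\]
In this case $g$ can be taken to have the image of $\varphi$ as its domain.
\end{lemma}

\begin{proof}
Given $g$, we have $\varphi^*D_\ii\le(g\varphi)^*D_j\le\sem\alpha$. The second inequality is obtained by reindexing $P_\alpha\le p_\alpha^*\sem\alpha$ along the section $m\mapsto(m,g\varphi(m))$ of $p_\alpha$.

Conversely, suppose $P=\varphi^*D_\ii\le\sem\alpha$. Pull the cover $P_\alpha\to\sem\alpha$ back to $P$ and apply (Proj). We obtain a surjection $e:L\to M$ and a morphism $f:e^*P\to P_\alpha$ with $p_\alpha|f|=e$. The underlying function $a:L\to A_j$ of the composite $e^*P\to P_\alpha\to D_j$ therefore satisfies $a(l)\in\alpha(e(l))$.

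Factor $\varphi e$ as a surjection $e':L\to S$ followed by an inclusion $d:S\hookrightarrow A_\ii$. Since $e^*P=e'^*(d^*D_\ii)$, by (Disc) the composite factors through a morphism $d^*D_\ii\to D_j$. Its underlying function $g:S\to A_j$ is computable and satisfies $ge'=a$. Hence $g(\varphi(e(l)))\in\alpha(e(l))$ for all $l$, and the claim follows because $e$ is surjective.
\end{proof}

\begin{lemma}\label{lem:app}
Assume that $\X$ has universal quantification. For all $i,j\in I$ there are an index $(i\imp j)\in I$ and a computable $(-\cdot-):A_{i\imp j}\times A_i\pto A_j$ with the following property. For every computable $g:A_\ii\times A_i\pto A_j$ there is a total computable $\Lambda g:A_\ii\to A_{i\imp j}$ such that
\[
\Lambda g(z)\cdot a\succeq g(z,a)\qquad\text{for all }z\in A_\ii,\ a\in A_i.
\]
\end{lemma}

\begin{proof}
Let $F$ be the set of all partial functions $A_i\pto A_j$. For $c:M\to F$, let $M[c]=\{(m,a)\mid a\in\mathrm{dom}\,c(m)\}$, and let $u,x,y$ be the functions sending $(m,a)$ to $m$, $a$ and $c(m)(a)$ respectively. Taking $c=\mathrm{id}_F$, define
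\[
W=\forall_u(x^*D_i\imp y^*D_j)\subseteq\Delta F.
\]
For any $c$, the set $M[c]$ is the pullback of $F[\mathrm{id}]$ along $c$. By Beck--Chevalley, every $U\subseteq\Delta M$ therefore satisfies
\begin{equation}\label{eq:W}
U\le c^*W\qquad\text{iff}\qquad u^*U\wedge x^*D_i\le y^*D_j\ \text{ over }M[c].
\end{equation}
By Lemma~\ref{lem:all}, $W=\sem\kappa$ for some $\kappa:F\to\Pow A_k$. We put $(i\imp j)=k$.

First take $c=p_\kappa:F_\kappa\to F$ and $U=P_\kappa$, so that the left side of \eqref{eq:W} holds. The right side says that $\varphi^*(D_k\times D_i)\le y^*D_j$, where $\varphi((f,h),a)=(h,a)$. Lemma~\ref{lem:realizer} gives a computable $(-\cdot-)$ such that
\[
h\cdot a=f(a)\qquad\text{whenever }h\in\kappa(f)\text{ and }a\in\mathrm{dom}f.
\]
We take its domain to be the image of $\varphi$, which determines it uniquely.

Given $g$, now take $c:A_\ii\to F$ with $c(z)=g(z,-)$, and $U=D_\ii$. The right side of \eqref{eq:W} says that $g$ is computable. Hence $D_\ii\le\sem{\kappa c}$, and Lemma~\ref{lem:realizer} gives a total computable $\Lambda g$ with $\Lambda g(z)\in\kappa(g(z,-))$ for all $z$.
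\end{proof}

\begin{lemma}\label{lem:pca}
Assume that $\X$ has universal quantification. Then the sets $A_{\#,i}\subseteq A_i$, with the application of Lemma~\ref{lem:app}, form an inclusion of typed pcas, and $\Delta$ is equivalent to $\Delta:\Set\to\RC(I,A,A_\#)$.
\end{lemma}

\begin{proof}
By (Meet), $I$ is inhabited, and for $i,j\in I$ we have an index $i*j$ and a function $\tau:A_i\times A_j\to A_{i*j}$ with $\tau^*D_{i*j}=D_i\times D_j$. In particular $\tau$ is computable. The subobject $\tau^*D_{i*j}$ lies below the reindexings of $D_i$ and $D_j$ along the projections. So Lemma~\ref{lem:realizer} gives computable $\tau_1,\tau_2$ with $\tau_1\tau(a,b)=a$ and $\tau_2\tau(a,b)=b$. Put
\begin{gather*}
\mathsf k=\Lambda^2\bigl((x,y)\mapsto x\bigr),\qquad
\mathsf s=\Lambda^3\bigl((x,y,z)\mapsto x\cdot z\cdot(y\cdot z)\bigr),\\
\mathsf{pair}=\Lambda^2\tau,\qquad\mathsf{fst}=\Lambda\tau_1,\qquad\mathsf{snd}=\Lambda\tau_2.
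\end{gather*}
These are computable elements. They satisfy the axioms of Definition~\ref{def:pca} by Lemma~\ref{lem:app}, where the definedness clauses hold because every $\Lambda g$ is total. Computable elements are closed under application, since application is computable.

For $r\in A_{\#,i\imp j}$ the function $a\mapsto r\cdot a$ is computable. Conversely, every computable $g:A_i\pto A_j$ is extended by such a function, with $r=\Lambda g$. For $\alpha:M\to\Pow A_i$ and $\beta:M\to\Pow A_j$, Lemma~\ref{lem:realizer} therefore gives
\begin{align*}
\sem\alpha\le\sem\beta
&\iff q_\alpha^*D_i\le\sem{\beta p_\alpha}\\
&\iff\exists r\in A_{\#,i\imp j}\ \ \forall(m,a)\in M_\alpha.\ \ r\cdot a\in\beta(m).
\end{align*}
This is the ordering of the realizability hyperdoctrine $\HH$ (Definition~\ref{def:hyp}). As $\sem-$ commutes with reindexing and is essentially surjective by Lemma~\ref{lem:all}, it is an equivalence $\HH\simeq\Sub(\Delta-)$. The claim follows from (Cov) and Lemma~\ref{lem:per}(i).
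\end{proof}

\section{Local cartesian closure}\label{sec:lccc}

For a function $w:N\to M$ and $U,V\subseteq\Delta N$, we write $\forall_w(U\imp V)$ for the largest $T\subseteq\Delta M$ with $w^*T\wedge U\le V$, if there is one.

\begin{lemma}\label{lem:lccc}
If $\Delta$ has an admissible family and all $\forall_w(U\imp V)$ exist, then $\X$ is locally cartesian closed.
\end{lemma}

\begin{proof}
Given $f:X\to B$, take covers $q:Q\to B$ and $\langle g,p\rangle:P\to Q\times_BX$ with $Q$ and $P$ partitioned.

\smallskip
\emph{Universal quantification.} Since images are stable, $f^*\exists_qT=\exists_pg^*T$ for all $T\subseteq Q$. Let $V\subseteq X$. Then $T_0=Q\wedge\forall_{|g|}(P\imp p^*V)$ is the largest $T\subseteq Q$ with $g^*T\le p^*V$, or equivalently with $f^*\exists_qT\le V$. Every subobject of $B$ has the form $\exists_qT$, so $\exists_qT_0$ is the universal quantification of $V$ along $f$. As $f$ was arbitrary, we may now use $\forall$ and $\imp$ in the internal logic.

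\smallskip
\emph{A family of relations.} Let $Y\to B$ be a second object over $B$, and let $p':P'\to Y$ be a cover with $P'$ partitioned. Put $F=\Pow(|P|\times|P'|)$, and write $\varepsilon$ for the relation obtained by applying $\Delta$ to membership. For $r\in\Delta F$, define internally
\[
R_r=\{(pm,p'n)\mid m\in P,\ n\in P',\ (m,n)\mathrel\varepsilon r\}\subseteq X\times Y.
\]
We claim that for every $Z\to B$ and every $h:Z\times_BX\to Y$ over $B$, it holds internally that
\begin{equation}\label{eq:full}
\forall z\in Z\ \ \exists r\in\Delta F.\ \ R_r\text{ is the graph of }h(z,-).
\end{equation}

To see this, cover $Z\times_BQ$ by a partitioned object $C$. The component $c:C\to Z$ is a cover, and $S=C\times_QP$ is partitioned with $|S|\subseteq|C|\times|P|$. Pull $p'$ back along the morphism $S\to Y$, $(l,m)\mapsto h(cl,pm)$, and apply (Proj). We obtain a surjection $e:L\to|S|$ and a morphism $v:e^*S\to P'$ such that $p'v(s)=h(cl,pm)$ whenever $s\in e^*S$ lies over $(l,m)$. Define a function $\rho:|C|\to F$ by
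\[
(m,n)\in\rho(l)\iff\exists s\in L.\ \ e(s)=(l,m)\ \wedge\ |v|(s)=n.
\]
Since $\Delta$ is regular, this equivalence remains true internally after applying $\Delta$.

Now argue internally, with $l\in C$ and $m\in P$. If $s\in\Delta L$ lies over $(l,m)$, then $(l,m)\in S$ and $s\in e^*S$. Conversely, if $(l,m)\in S$ then some $s\in e^*S$ lies over it. Therefore
\[
R_{\Delta\rho(l)}=\{(pm,\,h(cl,pm))\mid m\in P,\ (l,m)\in S\}.
\]
This is the graph of $h(cl,-)$, because $P\to Q\times_BX$ is a cover. Since $c$ is a cover, \eqref{eq:full} follows.

\smallskip
\emph{The exponential.} Consider the subobject of $B\times\Delta F$ consisting of those $(b,r)$ for which $R_r$ is the graph of a function $X_b\to Y_b$ between the fibers over $b$. Let $E\to B$ be its quotient by the equivalence relation `$b=b'$ and $R_r=R_{r'}$'. The relation $\{([b,r],x,y)\mid(x,y)\in R_r\}$ is the graph of a morphism $\mathrm{ev}:E\times_BX\to Y$ over $B$.

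Given $h$ as above, relate $z\in Z_b$ to $[b,r]$ if $R_r$ is the graph of $h(z,-)$. This relation is total by \eqref{eq:full}, and single-valued by the definition of $E$. It thus defines a morphism $\tilde h:Z\to E$ over $B$. The defining condition says exactly that $\mathrm{ev}(\tilde h(z),-)=h(z,-)$, so $\tilde h$ is the unique transpose of $h$. Hence $E$ is the exponential $Y^X$ in $\X/B$.
\end{proof}

\section{Characterizations of realizability categories and toposes}\label{sec:char}

By Lemma~\ref{lem:translate}, the following is \cite[Theorem~4.11.5]{thesis}.

\begin{theorem}\label{thm:main}
A regular functor $\Delta:\Set\to\X$ into an exact category is equivalent to $\Delta:\Set\to\RC(I,A,A_\#)$ for some inclusion of typed pcas iff
\begin{enumerate}
\item $\X$ is locally cartesian closed, and
\item there is an admissible family $(\pi_i:D_i\mono\Delta A_i)_{i\in I}$.
\end{enumerate}
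In both directions the sets $I$ and $A_i$ are unchanged, and $A_\#$ consists of the computable elements.
\end{theorem}

\begin{proof}
The conditions are sufficient by Lemma~\ref{lem:pca}.

Conversely, assume that $\Delta$ comes from an inclusion of typed pcas. By Lemma~\ref{lem:per}(ii) we may identify $\Sub(\Delta M)$ with $\HH(M)$, and compute with the formulas \eqref{eq:logic}. Let $D_i\subseteq\Delta A_i$ be the predicate $a\mapsto\{a\}$. The partitioned objects are then the singleton-valued predicates, and $\sem\alpha=\alpha$. An element $a$ is computable iff $a=r\cdot t$ for some $r\in A_\#$. This holds iff $a\in A_\#$, since one can take $r=\mathsf k\cdot a$. We now verify admissibility.

\smallskip
\emph{Ad \textup{(Meet)} and \textup{(Cov)}.} The formulas for $\top$ and $\wedge$ preserve singleton-valuedness. By Lemma~\ref{lem:per}(ii) every object is covered by some $\alpha\subseteq\Delta M$, which is covered by $P_\alpha$.

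\smallskip
\emph{Ad \textup{(Ind)}.} The graph of $f:P\to\Delta N$ is a predicate $G$ on $|P|\times N$ such that
\[
P(m)\vdash\exists n.\,G(m,n)\qquad\text{and}\qquad G(m,n)\wedge G(m,n')\vdash n=n'.
\]
Every $P(m)$ is inhabited, and $n=n'$ has a realizer (namely $t$) just when $n$ and $n'$ are equal. So for each $m$ there is exactly one $n=w(m)$ with $G(m,n)$ inhabited. Then $\mathsf k\cdot t$ realizes $G(m,n)\vdash n=w(m)$, which means that $f=\Delta w\circ\iota_P$. If also $f=\Delta w'\circ\iota_P$, then $P(m)\vdash w(m)=w'(m)$, whence $w=w'$.

\smallskip
\emph{Ad \textup{(Proj)}.} By (Cov) it suffices to treat a cover $f:Q\to P$ with $Q=\psi^*D_j$ and $P=\varphi^*D_i$. Put $w=|f|$. Then $P\le\exists_wQ$, with realizer $r$, say. Let
\[
L=\{n\in|Q|\mid r\cdot\varphi(w(n))=\psi(n)\}.
\]
The restriction $e:L\to|P|$ of $w$ is surjective by the choice of $r$. Moreover, $r$ shows that the inclusion $L\subseteq|Q|$ underlies a morphism $e^*P\to Q$. Its composite with $f$ has underlying function $e$, so it is the projection $e^*P\to P$.

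\smallskip
\emph{Ad \textup{(Disc)}.} Let $U=\alpha$ and $f:e^*U\to D_j$. The object $e^*U$ is covered by $P_{\alpha e}$. Let $r$ realize the composite $P_{\alpha e}\to e^*U\to D_j$, so that its underlying function is $(l,a)\mapsto r\cdot a$. The kernel pair of the cover $e^*U\to U$ is the reindexing of $U$ to $L\times_ML$. It is covered by the partitioned object on the set
\[
\{(l_1,l_2,a)\mid e(l_1)=e(l_2),\ a\in\alpha(e(l_1))\},
\]
which maps to $P_{\alpha e}$ by forgetting $l_1$ or $l_2$. The two resulting morphisms to $D_j$ both have underlying function $(l_1,l_2,a)\mapsto r\cdot a$, so they agree. Hence $f$ coequalizes the kernel pair and factors through $U$.

\smallskip
Finally, all $\forall_w(U\imp V)$ exist by \eqref{eq:logic}, so $\X$ is locally cartesian closed by Lemma~\ref{lem:lccc}.
\end{proof}

The untyped and non-relative cases \cite[Corollary~4.11.7]{thesis} follow. Under the conditions of the theorem $\X$ is locally small, and we write $\Gamma=\X(1,-):\X\to\Set$.

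\begin{corollary}\label{cor:main}
A regular functor $\Delta:\Set\to\X$ into an exact category is equivalent to the constant objects functor of
\begin{enumerate}
\item $\RT(A,A_\#)$ for an inclusion of pcas iff the conditions of Theorem~\ref{thm:main} hold for a family with one member;
\item $\RC(I,A)$ for a typed pca iff those conditions hold and $\Gamma\dashv\Delta$;
\item $\RT(A)$ for a pca iff those conditions hold for a family with one member and $\Gamma\dashv\Delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Inclusions of pcas are inclusions of typed pcas with one type, which gives (i). For (ii) and (iii) it remains to show, for an admissible family, that $\Gamma\dashv\Delta$ iff all elements of all $A_i$ are computable. Since $1=\Delta1$ is partitioned, (Ind) identifies $\Gamma\Delta N$ with $N$, and $\Gamma(\varphi^*D_i)$ with $\{m\mid\varphi(m)\text{ is computable}\}$.

Suppose that all elements are computable. Then $\Gamma P=|P|$ for partitioned $P$, so by (Ind) the natural map
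\[
\Gamma:\X(X,\Delta N)\to\Set(\Gamma X,N)
\]
is bijective when $X$ is partitioned. By (Proj), any object covering $1$ receives a morphism from some $\Delta L$ with $L$ inhabited, and so has a point. Hence $\Gamma$ preserves covers and is regular. An arbitrary $X$ is a coequalizer of partitioned objects $P_1\rightrightarrows P_0$, where $P_0$ covers $X$ and $P_1$ covers the kernel pair. The regular functor $\Gamma$ preserves this coequalizer, so the displayed map is bijective for all $X$.

Conversely, let $\Gamma\dashv\Delta$ with unit $\eta$. Both $\eta_{D_i}$ and $\pi_i$ are universal arrows from $D_i$ to $\Delta$. So $\pi_i=\Delta b\circ\eta_{D_i}$ for a bijection $b:\Gamma D_i\to A_i$. Naturality of $\eta$ gives $\pi_i\circ x=\Delta(b(x))$ for every point $x:1\to D_i$. Thus every $b(x)$ is computable, and $b$ is surjective.
\end{proof}

\begin{remark}
Condition (Disc) plays no part in Lemma~\ref{lem:lccc}, and in the reconstruction of the pca it is used only in Lemma~\ref{lem:realizer}. Of local cartesian closure, the reconstruction uses only the subobjects $W$ in the proof of Lemma~\ref{lem:app}.
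\end{remark}

\appendix
\section{Partial combinatory algebras and realizability categories}

\subsection{Partial combinatory algebras}

\begin{definition}\label{def:pca}
A \emph{typed pca} consists of an inhabited set $I$ with binary operations $*$ and $\imp$, sets $A_i$ for $i\in I$, and partial application maps $A_{i\imp j}\times A_i\pto A_j$. For all $i,j,k$ there must exist elements
\begin{gather*}
\mathsf k\in A_{i\imp j\imp i},\qquad\mathsf s\in A_{(i\imp j\imp k)\imp(i\imp j)\imp i\imp k},\\
\mathsf{pair}\in A_{i\imp j\imp i*j},\qquad\mathsf{fst}\in A_{i*j\imp i},\qquad\mathsf{snd}\in A_{i*j\imp j}
\end{gather*}
such that $\mathsf kx$ and $\mathsf sxy$ are always defined,\footnote{Definedness of $\mathsf kx$ follows from $\mathsf kxy=x$ unless $A_j$ is empty. It is left implicit in \cite{thesis}, as is the requirement that $I$ be inhabited. Both are used in the standard verification that $\HH$ has finite meets, which the definition of $\RC$ presupposes.} and
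\[
\mathsf kxy=x,\qquad\mathsf sxyz\succeq xz(yz),\qquad\mathsf{fst}(\mathsf{pair}\,xy)=x,\qquad\mathsf{snd}(\mathsf{pair}\,xy)=y.
\]
An \emph{inclusion of typed pcas} has in addition subsets $A_{\#,i}\subseteq A_i$ that are closed under application and contain such elements.
\end{definition}

The usual bracket abstraction turns a term $\theta$ in variables $x_1,\dots,x_n$ and constants from $A_\#$ into an element $r=\lambda x_1\dots x_n.\theta$ of $A_\#$. It satisfies $ra_1\dots a_n\succeq\theta(a_1,\dots,a_n)$, and $ra_1\dots a_{n-1}$ is always defined. If there is only one type, then pairing and projections are definable from $\mathsf k$ and $\mathsf s$, and we recover the notion of (an inclusion of) pcas \cite{oosten}.

\begin{definition}\label{def:hyp}
The \emph{realizability hyperdoctrine} $\HH$ of an inclusion of typed pcas is the following $\Set$-indexed preorder. Predicates on $M$ are functions $\alpha:M\to\Pow A_i$ with $i\in I$, and reindexing is precomposition. For $\beta:M\to\Pow A_j$, we have $\alpha\le\beta$ iff some $r\in A_{\#,i\imp j}$ \emph{realizes} the inequality, meaning that $r\cdot a\in\beta(m)$ whenever $a\in\alpha(m)$.
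\end{definition}

Fix an element $t\in A_\#$ of any type. The logical structure of $\HH$ is given by
\begin{equation}\label{eq:logic}
\begin{aligned}
\top(m)&=\{t\},\\
(\alpha\wedge\beta)(m)&=\{\mathsf{pair}\,a\,b\mid a\in\alpha(m),\ b\in\beta(m)\},\\
(\exists_w\alpha)(m)&=\textstyle\bigcup_{w(n)=m}\alpha(n),\\
\forall_w(\alpha\imp\beta)(m)&=\{h\mid h\cdot a\in\beta(n)\text{ whenever }w(n)=m,\ a\in\alpha(n)\}.
\end{aligned}
\end{equation}
For the last line, suppose that $r$ realizes $\gamma\le\forall_w(\alpha\imp\beta)$. Then $\lambda x.\,r(\mathsf{fst}\,x)(\mathsf{snd}\,x)$ realizes $w^*\gamma\wedge\alpha\le\beta$. If $r$ realizes the latter inequality, then $\lambda xy.\,r(\mathsf{pair}\,xy)$ realizes the former.

\subsection{Partial equivalence relations}

Let $H$ be a $\Set$-indexed preorder with $\top$, $\wedge$ and $\exists$, subject to the Beck--Chevalley and Frobenius conditions. The objects of $\PER(H)$ are pairs $(M,\rho)$ with $\rho\in H(M\times M)$ symmetric and transitive. Morphisms $(M,\rho)\to(N,\sigma)$ are equivalence classes of \emph{functional relations}, that is, predicates $G\in H(M\times N)$ with
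\begin{align*}
G(m,n)&\vdash\rho(m,m)\wedge\sigma(n,n),&G(m,n)\wedge\rho(m,m')\wedge\sigma(n,n')&\vdash G(m',n'),\\
\rho(m,m)&\vdash\exists n.\,G(m,n),&G(m,n)\wedge G(m,n')&\vdash\sigma(n,n').
\end{align*}
They compose as relations, and the constant objects functor sends $M$ to $(M,=)$.

One defines $\RC(I,A,A_\#)=\PER(\HH)$. The argument $A_\#$ is omitted if $A_\#=A$. If there is only one type, one omits $I$ and writes $\RT$ for $\RC$.

\begin{lemma}\label{lem:per}
Let $\Delta:\Set\to\X$ be a regular functor into an exact category.
\begin{enumerate}
\item If every object is covered by a subobject of some $\Delta M$, then $\Delta$ is equivalent to the constant objects functor of $\PER(\Sub(\Delta-))$.
\item If $\Delta$ is equivalent to the constant objects functor of $\PER(H)$, then $\Sub(\Delta-)\simeq H$, and every object is covered by a subobject of some $\Delta M$.
\end{enumerate}
\end{lemma}

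\begin{proof}
\emph{Ad \textup{(i)}.} Send $(M,\rho)$ to the quotient of $\{m\in\Delta M\mid\rho(m,m)\}$ by $\rho$, so that $(M,=)$ goes to $\Delta M$. Relations between two such quotients correspond, by pullback, to predicates on $M\times N$ satisfying the first two conditions above. This correspondence respects totality, single-valuedness, identities and composition. Since morphisms in a regular category are the same as total single-valued relations, we obtain a full and faithful functor. It is essentially surjective because every cover is the quotient of its kernel pair.

\smallskip
\emph{Ad \textup{(ii)}.} We may assume $\X=\PER(H)$. Call $\upsilon\in H(N)$ \emph{strict} for $(N,\sigma)$ if $\upsilon(n)\vdash\sigma(n,n)$ and $\upsilon(n)\wedge\sigma(n,n')\vdash\upsilon(n')$. Then $\sigma_\upsilon(n,n')=\upsilon(n)\wedge\sigma(n,n')$ defines both an object and a monomorphism $(N,\sigma_\upsilon)\to(N,\sigma)$. A morphism $G:(M,\rho)\to(N,\sigma)$ factors through it iff the strict predicate $\mathrm{im}\,G=\exists m.\,G(m,n)$ entails $\upsilon$.

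Suppose that $G$ is monic. The predicate $\exists n.\,G(m,n)\wedge G(m',n)$ is strict for $(M\times M,\rho\times\rho)$, and the two projections from the resulting object to $(M,\rho)$ have the same composite with $G$. They are therefore equal, which means that the predicate entails $\rho(m,m')$. So the converse of $G$ is functional, and is inverse to $G:(M,\rho)\to(N,\sigma_{\mathrm{im}\,G})$.

Thus subobjects correspond to strict predicates, and images are given by $\mathrm{im}$. All predicates are strict for $(M,=)$, so $\Sub(\Delta M)\simeq H(M)$. These equivalences commute with $\exists_w$, and hence with its right adjoint $w^*$. Finally, $\rho$ itself represents a morphism with full image from the subobject $\rho(m,m)$ of $\Delta M$ to $(M,\rho)$.
\end{proof}

\end{document}
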